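# The non-triviality problem for Gelfand–Shilov spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a Gelfand–Shilov space contains a nonzero function. For two log-convex sequences, and for two monotone weight functions, the answer is an explicit inequality that needs no further regularity hypothesis. We also solve the problem for an arbitrary array of bounds on $y^\alpha\partial^\beta f$ in any dimension. Both the Roumieu and the Beurling cases are covered.

## 1. Introduction

Let $m=(m_{\alpha\beta})_{\alpha,\beta\in\mathbb N_0^d}$ be positive numbers, and write $n=|\alpha|+|\beta|$. The space $S_m$ (respectively $\Sigma_m$) consists of the $f\in C^\infty(\mathbb R^d)$ such that
$$\sup_{\alpha,\beta}\frac{\|y^\alpha\partial^\beta f\|_\infty}{\tau^{n}m_{\alpha\beta}}<\infty$$
for some (respectively every) $\tau>0$. The main case is $m_{\alpha\beta}=M_{|\alpha|}N_{|\beta|}$ with $M,N$ log-convex.

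When are these spaces nonzero? The question goes back to Gelfand and Shilov [GS], and it is a long-standing open problem already in the main case; see [DV, Ne]. Its version for weight functions, that is, for Beurling–Björck spaces, is stated as open in [DN].

### Known results

- Gelfand and Shilov settled the case $M_p=p!^a$, $N_p=p!^b$.
- The Denjoy–Carleman theorem decides when compactly supported elements exist. For quasianalyticity with multi-index bounds see Lelong [Le].
- Hirschman [Hi], Babenko [Bab], and Katznelson and Mandelbrojt [KM] obtained further partial results.
- Debrouwere and Vindas [DV] solved the case $N_p=p!$.
- The best result known to us is due to Neyt [Ne, November 2026]. He characterizes non-triviality in the main case by two inequalities involving auxiliary sequences, under regularity assumptions. In the version in his introduction, one sequence satisfies $(M.1)^*$, meaning that $p!/M_p$ is again a weight sequence. The other satisfies moderate growth $(M.2)$ and a condition $(M.2)^*$, which forces its quotients to grow at least like a power of $p$. He also gives a variant with relaxed assumptions, and optimal uncertainty principles for moderate weights.

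### New results

For nondecreasing positive sequences $(\mu_p)_{p\ge1}$ and $(\nu_p)_{p\ge1}$, put
$$\rho_p=\frac1{\mu_p}\sum_{q=1}^p\frac1{\nu_q}+\frac1{\nu_p}\sum_{q=1}^p\frac1{\mu_q}.$$

**Theorem A.** *Let $M,N$ be any positive log-convex sequences. Put $\mu_p=M_p/M_{p-1}$, $\nu_p=N_p/N_{p-1}$ and $m_{\alpha\beta}=M_{|\alpha|}N_{|\beta|}$. Then*
$$S_m\ne\{0\}\iff\sup_p\rho_p<\infty,\qquad \Sigma_m\neq\{0\}\iff\rho_p\to0.$$

For example, $\mu_p=1$ gives the Denjoy–Carleman condition for $S_m$. The choice $\nu_p=p$ gives $\log p=O(\mu_p)$, and $\mu_p=p^a$, $\nu_p=p^b$ with $a,b>0$ gives $a+b\ge1$.

**Theorem B.** *Let $\omega_1,\omega_2:[0,\infty)\to[0,\infty)$ be nondecreasing and unbounded. Put*
$$\mu_p=\inf\{t\ge1:\omega_1(t)\ge p\},\qquad \nu_p=\inf\{t\ge1:\omega_2(t)\ge p\}.$$
*There is a nonzero $f$ with $f,\hat f\in L^1(\mathbb R)$ that satisfies*
$$|f(y)|\le C_\lambda e^{-\lambda\omega_1(|y|)},\qquad |\hat f(\eta)|\le C_\lambda e^{-\lambda\omega_2(|\eta|)}$$
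*for some (respectively every) $\lambda>0$ if and only if $\rho_p$ is bounded (respectively tends to $0$). In that case $f$ can be chosen in the Schwartz class $\mathcal S$.*

For general arrays we need a definition. A *profile* is a pair of sequences
$$X_j=\sum_{l=0}^j a_l,\qquad \Xi_j=\sum_{l=0}^j\frac{2^l}{a_l}\qquad(j\ge0),$$
where the $a_l$ are arbitrary positive numbers. A *$d$-profile* consists of one profile for each coordinate, so that $X_j,\Xi_j\in(0,\infty)^d$. Let $j(n)$ be the least $j\ge 0$ with $2^j\ge n$, and put
$$P_{\alpha\beta}=X_{j(n)}^\alpha\,\Xi_{j(n)}^\beta .$$

**Theorem C.**

1. *For every nonzero $f\in\mathcal S(\mathbb R^d)$ there are a $d$-profile and $c>0$ with $\|y^\alpha\partial^\beta f\|_\infty\ge c^{n+1}P_{\alpha\beta}$ for all $\alpha,\beta$.*
2. *For every $d$-profile there are a nonzero $f=f_1\otimes\dots\otimes f_d\in\mathcal S(\mathbb R^d)$ and $C$ with $\|y^\alpha\partial^\beta f\|_\infty\le C^{n+1}P_{\alpha\beta}$ for all $\alpha,\beta$.*

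*Consequently, for an arbitrary positive array $m$, the space $S_m$ (respectively $\Sigma_m$) is nonzero if and only if, for some $d$-profile,*
$$\limsup_{n\to\infty}\,(P_{\alpha\beta}/m_{\alpha\beta})^{1/n}$$
*is finite (respectively zero).*

In particular, every nonzero $S_m$ or $\Sigma_m$ contains a nonzero tensor product. Non-triviality is also preserved under geometric means of arrays: take geometric means of the $a_l$ and use Hölder's inequality.

**An example outside the regular range.** Split $\mathbb N_0$ into consecutive intervals. Put $a_l=2^{-l}$ on every second interval and $a_l=4^l$ on the others. Let $\mu_p=X_{j(p)}$ and $\nu_p=\Xi_{j(p)}$. Since $2^l/\Xi_l\le a_l$ and $X_l\ge a_l$, we have $\rho_p\le2$, so $S_m\ne\{0\}$.

On each interval, one of $X,\Xi$ increases by at most $2$. If the intervals grow fast enough, each of $\mu_p,\nu_p$ is therefore below $\log\log p$ infinitely often. Both sequences are then quasianalytic, and neither dominates any sequence satisfying $(M.2)^*$.

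### Method

Our construction resembles the resummation device behind Asensio's change of quantization for operators of infinite order [As, §3], which follows [FGJ]. There the radius of the $j$-th cutoff is tied to the order of the expansion, and the errors are summed over telescoping differences of cutoffs. Those cutoffs come from a compactly supported bump, which quasianalytic classes do not contain. We use band-limited cutoffs of accuracy $e^{-2^j}$ instead, and we replace phase-space balls by boxes whose shape is free at every scale. This proves part 2 of Theorem C. Other infinite products of entire functions are used in [Ne].

For part 1 we propagate a lower bound from scale to scale, in the spirit of Bang's proof of the Denjoy–Carleman theorem [Ban]. At each scale we choose whether to work in position or in frequency.

**Notation.** The Fourier transform is unitary, with kernel $e^{-iy\eta}$. We write $\|\cdot\|$ for the $L^2$ norm, $\|f\|_{>x}=\|1_{\{|y|>x\}}f\|$, and $\operatorname{sinc}t=(\sin t)/t$. The space $PW_\xi$ consists of the $h\in L^2(\mathbb R)$ with $\operatorname{supp}\hat h\subset[-\xi,\xi]$. Constants $C$ may change from line to line.

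## 2. Band-limited functions

**Lemma 1.** *Let $x\ge0$, $s\ge1$ and $a,b>0$ with $ab\ge48s$. There is $\phi\in L^1\cap PW_b$ with $0\le\phi\le1$ such that*
$$1-\phi(y)\le e^{-s}\quad(|y|\le x),\qquad \phi(y)\le e^{-s}\quad(|y|\ge x+a).$$

*Proof.* Let $r=\lceil s\rceil\le2s$, and let $\kappa(t)$ be the probability density proportional to $\operatorname{sinc}^{2r}(bt/2r)$. Then $\kappa\in PW_b$. We have
$$\int_{-1}^1\operatorname{sinc}^{2r}\ge2\cdot2^{-r},\qquad\int_{|t|\ge6}\operatorname{sinc}^{2r}\le2\cdot6^{-r}.$$
Since $ab/4r\ge6$, the mass of $\kappa$ on $|t|\ge a/2$ is at most $3^{-r}\le e^{-s}$. Take $\phi=\kappa*1_{[-x-a/2,\,x+a/2]}$. ∎

**Lemma 2.** *For each $\theta>0$ there is $\delta_0(\theta)>0$ with the following property. If $h\in PW_\xi$, $x\ge0$, $s\ge1$ and $0<a\xi\le\delta_0(\theta)s$, then*
$$\|h\|_{>x}\le2e^{\theta s}\big(\|h\|_{>x+a}+e^{-s}\|h\|\big).$$

*Proof.* Let $E$ be the bracket and $R=s/\xi$. The function $H(z)=h(\cdot+z)|_{(x+a,\infty)}$ is entire with values in $L^2$, so $\log\|H\|$ is subharmonic. We have $\|H(z)\|\le E$ for $z\ge0$, and $\|H(z)\|\le e^s\|h\|\le e^{2s}E$ for $|z|\le R$.

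In the slit disc $\{|z|<R\}\setminus[0,R)$, the harmonic measure of the circle at $-a$ depends only on $a/R$ and tends to $0$ with it. Choose $\delta_0<1$ so that it is at most $\theta/2$ whenever $a/R\le\delta_0$. The two-constants theorem gives
$$\|h\|_{L^2(x,\infty)}=\|H(-a)\|\le e^{\theta s}E.$$
The negative half-line is treated in the same way. ∎

## 3. Admissible sequences

Call a pair of positive sequences $(x_j,\xi_j)_{j\ge0}$ *admissible* if, for some $L$ and all $j$,
$$\sum_{l\le j}\frac{2^l}{\xi_l}\le Lx_j,\qquad\sum_{l\le j}\frac{2^l}{x_l}\le L\xi_j.\tag{1}$$
Monotonicity is not required. Admissibility implies $x_j\xi_j\ge2^j/L$. Every profile is admissible with $L=1$.

Call a pair *regular* if $x_j\le x_{j+1}\le4x_j$ and $\xi_j\le\xi_{j+1}\le4\xi_j$ for all $j$.

**Lemma 3.** *Every admissible pair has a regular admissible minorant. For every regular admissible pair $(x_j,\xi_j)$ there is a profile with $X_j\le Cx_j$ and $\Xi_j\le C\xi_j$.*

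*Proof.* By symmetry, we check only one of the two inequalities at each step.

*Monotonicity.* Put $x_j^*=\inf_{l\ge j}x_l$ and $\xi_j^*=\inf_{l\ge j}\xi_l$. These are positive by (1). For $l\ge j$, (1) gives $1/\xi_l\le L2^{-j}x_j$. Hence, for $i\le j$,
$$\frac1{\xi_i^*}\le\sum_{l=i}^j\frac1{\xi_l}+L2^{-j}x_j .$$
It follows that $\sum_{i\le j}2^i/\xi_i^*\le4Lx_j$. The left side increases with $j$, so it is at most $4Lx^*_j$. We may thus assume that both sequences are nondecreasing.

*Regularity.* Put $x_j'=\min_{l\le j}4^{j-l}x_l$, and define $\xi_j'$ likewise. This pair is a regular minorant. For each $l\le j$,
$$\sum_{i\le j}\frac{2^i}{\xi_i'}\le\sum_{r\le i\le j}\frac{2^i4^{r-i}}{\xi_r}\le2\sum_{r\le j}\frac{2^r}{\xi_r}\le2\Big(Lx_l+\frac{2^{j+1}}{\xi_l}\Big)\le6L\,2^{j-l}x_l .$$
So the first sum is at most $6Lx_j'$.

*The profile.* Start from a regular admissible pair and round its terms down to integer powers of $2$. The result is nondecreasing and admissible. Divide $\mathbb N_0$ into maximal intervals, called blocks, on which both sequences are constant. Blocks are finite because $x_j\xi_j\to\infty$.

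A block has type $\xi$ if it is the first block or if $\xi$ increases on entering it. Otherwise it has type $x$, and $x$ increases on entering it. On a block with last index $r$, put
$$(a_j,b_j)=2^{(j-r)/2}\cdot\begin{cases}(2^r/\xi_r,\ \xi_r)&\text{in type }\xi,\\ (x_r,\ 2^r/x_r)&\text{in type }x.\end{cases}$$
Then $a_jb_j=2^j$, and the factors $2^{(j-r)/2}$ sum to less than $4$ on each block. The values of $x$ on different blocks of type $x$ are different powers of $2$. Thus, for $j$ in the block ending at $r$,
$$\sum_{l\le j}a_l\le4\sum_{l\le r}\frac{2^l}{\xi_l}+8x_r\le Cx_r=Cx_j .$$
Likewise $\sum_{l\le j}b_l\le C\xi_j$. ∎

## 4. The construction

**Proposition 4.** *Let $a_j,b_j>0$, and suppose that $s_j=a_jb_j/48$ satisfies $s_{j+1}\ge2s_j$. Put $R_j=\sum_{l\le j}a_l$ and $Q_j=\sum_{l\le j}b_l$. There is a nonzero $f\in L^1\cap L^\infty$ such that the $L^2$ and $L^\infty$ norms of $f$ on $\{|y|\ge R_j\}$, and of $\hat f$ on $\{|\eta|\ge Q_j\}$, are at most $Ce^{-s_j}$ for all $j$. If $R_j,Q_j\le C^{j+1}$, then $f\in\mathcal S$.*

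*Proof.* Fix $r\ge1$ with $s_r\ge1$. For $j\ge r$, let $\phi_j$ be given by Lemma 1 with $(x,a,b,s)=(R_{j-1},a_j,b_j,s_j)$. Put $f_j=\phi_r\cdots\phi_j\in PW_{Q_j}$.

Let $j>r$. On $|y|\ge R_j$ we have $f_j\le e^{-s_j}\phi_r$. On $|y|\le R_j$ we have $1-\phi_{j+1}\le e^{-s_j}$. Therefore
$$0\le f_j-f_{j+1}\le e^{-s_j}\phi_r\quad\text{on }\mathbb R.$$
By telescoping, $f_j$ decreases uniformly to a continuous function $f\geq0$, and
$$0\le f_j-f\le2e^{-s_j}\phi_r,\qquad f(0)\ge\prod_{j\ge r}(1-e^{-s_j})>0.$$
The bounds on $f$ follow from $f\le f_j$. Those on $\hat f$ follow because $\hat f_j=0$ on $|\eta|\ge Q_j$ and $\phi_r\in L^1\cap L^2$. Enlarging $C$ covers $j\le r$.

Under the last hypothesis, $y^kf$ and $\eta^k\hat f$ lie in $L^2$ for all $k$. Hence $f\in\mathcal S$. ∎

**Proof of Theorem C, part 2.** First let $d=1$. By Lemma 3, the given profile has a regular admissible minorant $(x_j,\xi_j)$, which dominates another profile up to a constant. Apply Proposition 4 to seven times the increments of this last profile. We obtain a nonzero $f\in\mathcal S$ with
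$$\|f\|_{>Cx_j}+\|\hat f\|_{>C\xi_j}\le Ce^{-2^j}.$$

Let $s=2^j$. For $k\le4s$, regularity gives
$$\|y^kf\|\le(Cx_j)^k\Big(\|f\|+C\sum_{r\ge0}4^{4s(r+1)}e^{-2^rs}\Big)\le C^sx_j^k .$$
Similarly, $\|f^{(q)}\|\le C^s\xi_j^q$ for $q\le4s$. For $k,q\le2s$, integration by parts and the inequality $s\le Lx_j\xi_j$ give
$$\|y^kf^{(q)}\|^2\le\sum_{l\le\min(q,2k)}\binom ql(4s)^l\,\|y^{2k-l}f\|\,\|f^{(2q-l)}\|\le C^sx_j^{2k}\xi_j^{2q}.$$
Now apply $\|g\|_\infty^2\le2\|g\|\|g'\|$ to $g=y^kf^{(q)}$. Since $1/x_j\le1/x_0$ and $\xi_j\le s^2\xi_0$,
$$\|y^kf^{(q)}\|_\infty\le C^sx_j^k\xi_j^q\le C^sX_j^k\Xi_j^q\qquad(k,q\le s).$$

For general $d$, take the tensor product of these functions and use $2^{j(n)}\le2n+1$. ∎

## 5. Propagation of a lower bound

For $s\ge1$, $x,\xi>0$ and $f\in L^2(\mathbb R)$, define the quadratic $K$-functional
$$K_{s,x,\xi}(f)^2=\min\Big\{\|f-u-h\|^2+e^{-2s}\big(\|u\|^2+\|h\|^2\big):\ \operatorname{supp}u\subset[-x,x],\ h\in PW_\xi\Big\}.$$
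It measures the part of $f$ that lies both beyond position $x$ and beyond frequency $\xi$.

The number $K_{s,x,\xi}(f)$ is the distance in $(L^2)^3$ from $(f,0,0)$ to the closed subspace of triples $(u+h,e^{-s}u,e^{-s}h)$. So the minimum exists, and
$$K_{s,x,\xi}(f)=\|T_{s,x,\xi}f\|$$
for an operator $0\le T_{s,x,\xi}\le I$. We record four properties.

**(K1)** $K_{s,x,\xi}(f)=K_{s,\xi,x}(\hat f)$.

**(K2)** The minimizing $h$ satisfies $\|f-h\|_{>x}\le K_{s,x,\xi}(f)$ and $\|h\|\le e^sK_{s,x,\xi}(f)$.

**(K3)** For every $h\in PW_\xi$, the choice $u=1_{[-x,x]}(f-h)$ gives
$$K_{s,x,\xi}(f)\le\|f-h\|_{>x}+e^{-s}(\|f\|+2\|h\|).$$

**(K4)** For fixed $s$, $T_{s,x,\xi}\to I$ strongly as $x,\xi\to0$. Indeed, expanding the square gives
$$K_{s,x,\xi}(f)^2\ge\|f\|^2-e^{2s}\big(\|1_{[-x,x]}f\|^2+\|1_{[-\xi,\xi]}\hat f\|^2\big),$$
and $\|f-Tf\|^2\le\|f\|^2-\|Tf\|^2$ whenever $0\le T\le I$.

The next lemma is the central estimate.

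**Lemma 5.** *There is $\Lambda\ge2$ such that, for every $\theta>0$, some $\delta>0$ satisfies*
$$K_{s,x,\xi}(f)\le5e^{\theta s}\Big[K_{2s,\,x,\,4\xi}(f)+K_{2s,\,x+\delta s/\xi,\,\xi/\Lambda}(f)\Big]+17e^{-s/2}\|f\|$$
*for all $s\geq1$, $x,\xi>0$ and $f\in L^2(\mathbb R)$.*

*Proof.* Take $\delta=\delta_0(\theta/2)/2$ and $\Lambda=\max\{2,\,96/\delta_0(1/4)\}$. Normalize $\|f\|=1$ and let $E$ be the bracket. Since $K_{s,x,\xi}(f)\le1$, we may assume $5e^{\theta s}E\le1$.

Let $h_1\in PW_{4\xi}$ and $h_2\in PW_{\xi/\Lambda}$ be the minimizers for the two terms of $E$. By (K2), the function $g=h_1-h_2\in PW_{4\xi}$ satisfies
$$\|g\|_{>x+\delta s/\xi}\le E,\qquad\|g\|\le e^{2s}E.$$
Lemma 2, with parameters $2s$ and $\theta/2$, gives $\|g\|_{>x}\le4e^{\theta s}E$. Together with (K2), this yields
$$\|f-h_2\|_{>x}\le5e^{\theta s}E,\qquad\|h_2\|_{>x}\le2,\qquad\|h_2\|\le e^{2s}.$$

It remains to reduce the norm of $h_2$. Put $a=192s/\xi$ and $x'=\max\{x-a,0\}$. Lemma 2, with parameters $2s$ and $1/4$, gives $\|h_2\|_{>x'}\le6e^{s/2}$.

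If $x'=0$, put $h=h_2$. Otherwise put $h=(1-\phi)h_2$, where $\phi$ comes from Lemma 1 with $(x',a,\xi/2,2s)$ in place of $(x,a,b,s)$. In both cases
$$h\in PW_\xi,\qquad\|h\|\le7e^{s/2},\qquad\|h-h_2\|_{>x}\le2e^{-2s}.$$
Now apply (K3). ∎

By (K1), the lemma also holds with position and frequency exchanged. So there are two *moves* from $(x,\xi)$ at level $s$, each with two possible outcomes at level $2s$:
$$\begin{aligned}\text{move I:}&\quad(x,\,4\xi)\quad\text{or}\quad(x+\delta s/\xi,\ \xi/\Lambda);\\ \text{move II:}&\quad(4x,\,\xi)\quad\text{or}\quad(x/\Lambda,\ \xi+\delta s/x).\end{aligned}$$
We may choose the move, but not its outcome.

For $x,\xi\in(0,\infty)^d$ and $f\in L^2(\mathbb R^d)$, put
$$K_{s,x,\xi}(f)=\Big\|\bigotimes_{i=1}^dT_{s,x^{(i)},\xi^{(i)}}\,f\Big\|,$$
where superscripts denote coordinates.

One-dimensional estimates pass to tensor products as follows. Suppose that bounded operators on $L^2(\mathbb R)$ satisfy $\|T_ig\|\le\sum_{l=1}^3\|T_{il}g\|$ for all $g$. Then $T_i^*T_i\le3\sum_lT_{il}^*T_{il}$. Tensor products preserve inequalities between positive operators, so
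$$\Big\|\bigotimes_iT_i\,f\Big\|\le3^{d/2}\sum_{l_1,\dots,l_d}\Big\|\bigotimes_iT_{il_i}\,f\Big\|.\tag{2}$$

**Proposition 6.** *Let $f\in L^2(\mathbb R^d)$ with $\|f\|=1$. There are $x_j,\xi_j\in(0,\infty)^d$, admissible in each coordinate, such that*
$$K_{2^j,x_j,\xi_j}(f)\ge e^{-2^j/8}\quad\text{for all large }j.\tag{3}$$

*Proof.* **The lower bound.** Use Lemma 5 with $\theta=1/(16d)$, and choose either move in each coordinate. The operators $T_{s,x,\xi}$ are contractions, so (2) gives
$$K_{s,x,\xi}(f)\le C_d\,e^{s/16}\Big(\max_{(x',\xi')}K_{2s,x',\xi'}(f)+e^{-s/2}\Big).$$
The maximum is over the $2^d$ combinations of outcomes. Hence there is $j_0=j_0(d)$ such that, for $s\ge2^{j_0}$, the inequality $K_{s,x,\xi}(f)\ge e^{-s/8}$ implies $K_{2s,x',\xi'}(f)\ge e^{-s/4}$ for some combination.

By (K4), we can choose $x_{j_0},\xi_{j_0}$ satisfying the inequality in (3). Use the same values for $j<j_0$. Whatever moves we choose afterwards, some outcome preserves (3) at each step.

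**The choice of moves.** It remains to choose the moves so that admissibility holds for all possible outcomes. We do this separately in each coordinate, so $x_j,\xi_j$ now denote scalars.

Each outcome either multiplies $x_j\xi_j$ by $4$ or makes it at least $\delta2^j/\Lambda$. Thus
$$x_j\xi_j\ge\varepsilon2^j\ \text{ for all }j,\qquad\text{where }\varepsilon=\min\{\delta/(2\Lambda),\ 2^{-j_0}x_{j_0}\xi_{j_0}\}.\tag{4}$$
Put
$$u_j=\frac{2^j}{\xi_j},\qquad v_j=\frac{2^j}{x_j},\qquad U_j=u_j+\sum_{l\le j}u_l,\qquad V_j=v_j+\sum_{l\le j}v_l .$$
Choose move I if $V_j/\xi_j\le U_j/x_j$, and move II otherwise. We claim that
$$U_j\le Lx_j,\qquad V_j\le L\xi_j\tag{5}$$
for all $j$. Here $L$ is so large that (5) holds for $j\le j_0$ and
$$L\ge4\Lambda/\delta,\qquad L\ge4\Lambda\sqrt{L/\varepsilon}+2/\varepsilon .$$

Assume (5) up to some $j\geq j_0$. Splitting the double sum according to which index is larger, we get
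$$U_jV_j\le4\sum_{l,r\le j}u_lv_r\le4\sum_{l\le j}(v_lU_l+u_lV_l)\le16L\,2^j\le\frac{16L}{\varepsilon}\,x_j\xi_j .$$
By symmetry, suppose that move I is chosen. Then $V_j\le4\sqrt{L/\varepsilon}\,\xi_j$. Both outcomes have $\xi_j\le\Lambda\xi_{j+1}$, so (4) gives
$$V_{j+1}\le V_j+2v_{j+1}\le\big(4\Lambda\sqrt{L/\varepsilon}+2/\varepsilon\big)\xi_{j+1}\le L\xi_{j+1}.$$
Next, $U_{j+1}-U_j=2u_{j+1}-u_j$. In the first outcome this is zero and $x_{j+1}=x_j$. In the second it is at most $4\Lambda u_j$, while $x_{j+1}-x_j=\delta u_j$. In both cases $U_{j+1}\le Lx_{j+1}$.

This proves (5), and hence (1). ∎

## 6. From the $K$-functional to individual derivatives

The array $m$ is arbitrary, so we need a lower bound for each $\|y^\alpha\partial^\beta f\|_\infty$ with no shift of indices.

**Lemma 7.** *Let $s\ge1$ and $0\le k,q\le s$ be integers, and let $x,\xi>0$. There is a linear operator $A$ with the following properties, where $C$ is absolute.*

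1. *$\|A\|_{L^2\to L^2}\le2$ and $\|A\|_{L^1\to L^1}\le C^s$.*
2. *$K_{s,x,\xi}(f)\le\|Af\|+5e^{-s}\|f\|$ for $f\in L^2(\mathbb R)$.*
3. *For $f\in\mathcal S(\mathbb R)$ we have $Af(y)=\int t^kf^{(q)}(t)\,d\sigma_y(t)$, where the measures $\sigma_y$ do not depend on $f$ and have total variation $\|\sigma_y\|\le C^sx^{-k}\xi^{-q}$.*

*Proof.* By dilation we may assume $\xi=1$. We use the classical Bernstein-polynomial filter
$$\chi=\sum_{i=s}^{2s}\binom{2s}iw^i(1-w)^{2s-i},\qquad w(\eta)=\operatorname{sinc}^2(4\eta).$$
It satisfies $0\le\chi\le1$, and $\chi\le4^sw^s\le e^{-s}$ for $|\eta|\ge1$. Also, $1-\chi$ vanishes to order at least $2s$ at $0$.

The Fourier multiplier $w$ is convolution with the triangular probability density on $[-8,8]$. Hence $\chi$ is convolution with a function $\kappa$ supported in $[-16s,16s]$, and $\|\kappa\|_1,\|\kappa\|_\infty\le9^s$.

Let $g_0$ be the unit point mass at $0$ minus $\kappa(t)\,dt$. Its moments of order less than $2s$ vanish. For $1\le l\le s$, the primitives
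$$g_l(y)=\int_{(-\infty,y]}\frac{(y-t)^{l-1}}{(l-1)!}\,dg_0(t)$$
are therefore supported in $[-16s,16s]$. They are bounded by $C^s$ and are $C^s$-Lipschitz on each of $(-\infty,0)$ and $(0,\infty)$. Moreover, $g_0*f=g_l*f^{(l)}$.

Put $Bf=1_{\{|y|>x\}}(g_0*f)$. This operator is an $L^2$ contraction and has norm at most $C^s$ on $L^1$. In (K3), take for $h$ the projection of $\kappa*f$ onto $PW_1$. This gives
$$K_{s,x,1}(f)\le\|Bf\|+4e^{-s}\|f\|.$$
In each of the following cases, $Af$ vanishes on $[-x,x]$.

*Case 1: $k=0$ or $x\ge32s$.* Take $A=B$ and use $g_0*f=g_q*f^{(q)}$. If $|y|>x\ge32s$, the convolution involves only values $f^{(q)}(t)$ with $|t|\ge x/2$. Property 3 follows.

*Case 2: $x<32s$ and $k>q$.* Take $Af=1_{\{|y|>x\}}f$. Property 2 is (K3) with $h=0$. Property 3 is clear if $q=0$. For $q\ge1$ and $y>x$,
$$f(y)=\frac{(-1)^q}{(q-1)!}\int_y^\infty(t-y)^{q-1}f^{(q)}(t)\,dt.\tag{6}$$
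This gives $\|\sigma_y\|\le x^{q-k}/(q-1)!\le C^sx^{-k}$. The case $y<-x$ is symmetric.

*Case 3: $x<32s$ and $1\le k\le q$.* Put $l=q-k+1$ and $\psi(t)=\operatorname{sinc}(\gamma t)$, where $0<\gamma<1$. For $|y|>x$, define
$$Af(y)=Bf(y)-(-1)^lg_l(y)\int\psi^{(l)}f .$$
We have $\|\psi^{(l)}\|\le\sqrt{\pi\gamma}$ and $\|\psi^{(l)}\|_\infty\le1$. Take $\gamma=C_1^{-s}$, with $C_1$ an absolute constant so large that $\|A-B\|_{L^2\to L^2}\le e^{-s}$. Properties 1 and 2 follow.

For Schwartz $f$ and $|y|>x$,
$$Af(y)=\int\big[g_l(y-t)-g_l(y)\psi(t)\big]f^{(l)}(t)\,dt.$$
For $t\ne0$, the value $f^{(l)}(t)$ is the integral of $r^kf^{(q)}(r)$ against a measure of total variation $1/((k-1)!\,|t|)$. This is clear for $k=1$. For $k\ge2$ and $t>0$, apply (6) to $f^{(l)}$ with order $k-1$, and use
$$\int_t^\infty(r-t)^{k-2}r^{-k}\,dr=\frac1{(k-1)t}.$$
Negative $t$ is symmetric. Consequently
$$\|\sigma_y\|\le\frac1{(k-1)!}\int\frac{|g_l(y-t)-g_l(y)\psi(t)|}{|t|}\,dt .$$
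For $|t|\le x<|y|$, the points $y$ and $y-t$ have the same sign, so the integrand is at most $C^s$. The region $|t|>x$ contributes at most $C^s(1+1/x+\log(1/\gamma))$. Since $x<32s$, we obtain
$$\|\sigma_y\|\le\frac{C^s}{(k-1)!\,x}\le C^se^{32s}x^{-k}.\qquad∎$$

**Proof of Theorem C, part 1.** Normalize $\|f\|=1$ and take $(x_j,\xi_j)$ from Proposition 6. Let $n$ be large, and put $j=j(n)$ and $s=2^j\le2n$.

Apply Lemma 7 in coordinate $i$ with $(k,q)=(\alpha_i,\beta_i)$, and let $A$ be the tensor product of the resulting operators. By (2), (3) and properties 1 and 2,
$$e^{-s/8}\le C_d\big(\|Af\|+e^{-s}\big).$$
Thus $\|Af\|\ge e^{-s}$ for large $n$.

Property 3 gives
$$Af(y)=\int t^\alpha\partial^\beta f(t)\,d\big(\sigma^{(1)}_{y_1}\otimes\dots\otimes\sigma^{(d)}_{y_d}\big)(t).$$
This holds first for tensor products $f$, and then for all Schwartz $f$ by density. Therefore
$$e^{-2s}\le\|Af\|_1\|Af\|_\infty\le C^s\|f\|_1\,x_j^{-\alpha}\xi_j^{-\beta}\,\|y^\alpha\partial^\beta f\|_\infty .$$
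Lemma 3 provides a $d$-profile with $X_j\le Cx_j$ and $\Xi_j\le C\xi_j$ in each coordinate. This proves the assertion for large $n$.

For the finitely many remaining indices we decrease $c$. This is possible because $y^\alpha\partial^\beta f\not\equiv0$ for every nonzero Schwartz function $f$. ∎

The criterion in Theorem C follows at once from parts 1 and 2, since $S_m,\Sigma_m\subset\mathcal S$.

## 7. The explicit criteria

Statements in parentheses refer to the Beurling case, that is, to $\Sigma_m$ or to "every $\lambda$". By monotonicity, for $2^j\le p<2^{j+1}$,
$$\sum_{q\le p}\frac1{\nu_q}\le\sum_{l\le j}\frac{2^l}{\nu_{2^l}}\le2\sum_{q\le2^j}\frac1{\nu_q},\tag{7}$$
and the same holds for $\mu$.

Both sufficiency proofs start from the following observation. Suppose that $\rho_p$ is bounded (tends to $0$), and put $\varepsilon_j=(\sup_{p\ge2^j}\rho_p)^{1/2}$. This sequence is positive and nonincreasing (and tends to $0$). By (7), the pair $(\varepsilon_j\mu_{2^j},\varepsilon_j\nu_{2^j})$ is admissible with $L=2$. Lemma 3 then gives a regular pair and a profile such that
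$$C^{-1}X_j\le x_j\le\varepsilon_j\mu_{2^j},\qquad C^{-1}\Xi_j\le\xi_j\le\varepsilon_j\nu_{2^j}.\tag{8}$$

**Proof of Theorem A.** Normalize $M_0=N_0=1$.

*Necessity.* Apply Theorem C with $(\alpha,\beta)=(2^je_1,0)$ and $(0,2^je_1)$. Since $M_p^{1/p}\le\mu_p$ and $N_p^{1/p}\le\nu_p$, we obtain a profile for which $X_j/\mu_{2^j}$ and $\Xi_j/\nu_{2^j}$ are bounded (tend to $0$). For $2^j\le p<2^{j+1}$, (7) gives
$$\frac1{\mu_p}\sum_{q\le p}\frac1{\nu_q}\le\frac C{\mu_{2^j}}\sum_{l\le j}\frac{2^l}{\Xi_l}\le\frac{CX_j}{\mu_{2^j}}.$$
The other term of $\rho_p$ is symmetric.

*Sufficiency.* Use the profile in (8) in every coordinate. Let $s=2^j$, $1\le p\le s$ and $l=\lfloor\log_2p\rfloor$. Then
$$x_j\le4^{j-l}x_l\le(2s/p)^2\varepsilon_l\,\mu_p .$$
Multiplying over $p\le k$, where $k\le s$, gives
$$x_j^k\le e^{4s}\pi_kM_k,\qquad\text{where }\pi_k=\prod_{p=1}^k\varepsilon_{\lfloor\log_2p\rfloor}.$$
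Likewise $\xi_j^k\le e^{4s}\pi_kN_k$. Hence
$$P_{\alpha\beta}\le C^{n+1}\pi_{|\alpha|}\pi_{|\beta|}\,m_{\alpha\beta}.$$
Since $\pi_k=O(\tau^k)$ for some (every) $\tau>0$, Theorem C applies. ∎

**Proof of Theorem B.** Note that $\mu_p,\nu_p\to\infty$, because the weights are finite.

*Necessity.* The hypotheses imply $f\in L^2$, and we normalize $\|f\|=1$. Take the admissible pair of Proposition 6, with constant $L$. By (K1) and (K3) with $h=0$, both $\|f\|_{>x_j}$ and $\|\hat f\|_{>\xi_j}$ are at least $\frac12e^{-2^j/8}$ for large $j$. On the other hand,
$$\|f\|_{>x}^2\le C_\lambda\|f\|_1e^{-\lambda\omega_1(x)},$$
and similarly for $\hat f$. Thus
$$\limsup_{j\to\infty}2^{-j}\max\{\omega_1(x_j),\omega_2(\xi_j)\}\le\frac1{4\lambda}.$$

Take $r\in\mathbb Z$ with $2^r<4\lambda$. For large $j$ it follows that $x_{j+r}\le\mu_{2^j}$ and $\xi_{j+r}\le\nu_{2^j}$. For large $j$ and $2^j\le p<2^{j+1}$, (7) and (1) give
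$$\sum_{q\le p}\frac1{\nu_q}\le C_r+2^{-r}Lx_{j+r}\le C_r+2^{-r}L\mu_p .$$
Together with the symmetric estimate, this yields $\limsup\rho_p\le2^{1-r}L$. The constant $L$ does not depend on $\lambda$. So in the Beurling case we may let $r\to\infty$, and $\rho_p\to0$.

*Sufficiency.* Let $(a_j)$ generate the profile in (8), and put
$$t_j=\min\Big\{j+1,\ \inf_{l\ge j}\frac{\mu_{2^l}}{X_l},\ \inf_{l\ge j}\frac{\nu_{2^l}}{\Xi_l}\Big\}.$$
This sequence is positive and nondecreasing (and tends to $\infty$). Apply Proposition 4 to the increments $t_ja_j$ and $t_j2^j/a_j$. Then
$$s_j=t_j^22^j/48,\qquad R_j\le t_jX_j\le\mu_{2^j},\qquad Q_j\le t_j\Xi_j\le\nu_{2^j}.$$
By regularity, $R_j,Q_j\le C(j+1)4^j$, so the resulting nonzero function $f$ is Schwartz.

If $\mu_{2^j}\le|y|<\mu_{2^{j+1}}$, then $\omega_1(|y|)<2^{j+1}$, and therefore
$$|f(y)|\le C\exp\big(-t_j^2\,\omega_1(|y|)/96\big).$$
The same argument applies to $\hat f$ and $\omega_2$. This proves the required bounds for $\lambda=t_0^2/96$ (for every $\lambda>0$). ∎

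Our results decide non-triviality, for which the constants $\tau$ and $\lambda$ are free. They do not determine critical values of these constants. For regularly varying weights such values are given in [Ne].
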